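\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ok}{\overline{k}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cd}{\mathrm{cd}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Algebraic independence beyond rational cohomology]{Algebraic independence in the Grothendieck ring of varieties beyond rational cohomology}
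\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two criteria, based on cohomology with finite coefficients, for the classes of given varieties and the class $\Le$ of the affine line to be algebraically independent. Over every field which is not algebraic over a finite field, the first yields infinitely many independent surfaces whose rational cohomology is spanned by algebraic cycles. The second shows that in characteristic zero the class of every Enriques surface is transcendental over $\Z[\Le]$.
\end{abstract}

\maketitle

\section{Introduction}

For a field $k$, let $K_0(\Var_k)$ be the Grothendieck ring of varieties. It has one generator $[X]$ for each separated $k$-scheme of finite type, up to isomorphism. This symbol is additive for decompositions into a closed subscheme and its complement, and multiplicative for products over $k$. We put $\Le=[\A^1]$.

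Most of what is known about this ring comes from homomorphisms out of it, the motivic measures. J.~Kraj\'\i\v{c}ek and T.~Scanlon used Hodge structures to find large polynomial subrings of $K_0(\Var_{\C})$ \cite{KS}. N.~Naumann used $\ell$-adic Galois representations to give criteria for algebraic independence, and he found infinitely many independent curves over finite fields and over number fields \cite{Na}. These methods need the rational cohomology of the varieties to be algebraically independent already. Naumann's paper ends with a pair for which it is not, namely $\Pe^1$ and a supersingular elliptic curve, and he suspects that the two classes are independent nevertheless. T.~Annala, M.~Satriano and E.~Sundbo recently confirmed this assuming resolution of singularities in positive characteristic \cite{ASS}.

Some known measures see more than rational cohomology. T.~Ekedahl's measure records the integral cohomology groups \cite{Ek}, and so it is constant in smooth projective families over a connected complex base. The measure of M.~Larsen and V.~Lunts records stable birational types in characteristic zero \cite{LL}, see also \cite{LS}. It sends $\Le$ to zero. Since $\Le$ is a zero divisor \cite{Bor}, it cannot exclude polynomial relations which are divisible by $\Le$. This paper is about the following question.

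\smallskip
\emph{Can $\Le,[X_1],[X_2],\ldots$ be algebraically independent when the rational cohomology of every $X_i$ is spanned by algebraic cycles?}
\smallskip

We show that this happens on the largest possible scale. \emph{If $k$ is not algebraic over a finite field, there is a set of such surfaces, of the same cardinality as $k$, whose classes are algebraically independent together with $\Le$} (theorem \ref{surfaces}). Over $\C$ we obtain a continuum of Enriques surfaces which are mutually diffeomorphic and have the same integral Hodge structure and the same rational Chow motive. For a single variety we need no genericity at all. \emph{In characteristic zero, the class of a smooth projective variety is transcendental over $\Z[\Le]$ as soon as its integral $H^2$ has a direct summand of prime order} (theorem \ref{torsion}). We know of no earlier example of a smooth projective variety whose rational motive is a sum of Lefschetz motives and whose class is transcendental over $\Z[\Le]$. All results are unconditional. They do not cover finite fields, and they do not settle Naumann's own example.

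Here is the plan of the paper. In section \ref{invariants} we attach a $\Z[\Le]$-linear invariant to every system of subspaces of mod $\ell$ cohomology which is stable under correspondences (proposition \ref{lambda}). This rests on the weight complexes of H.~Gillet and C.~Soul\'e. We then construct such systems from the topology of Berkovich spaces. The main point is a vanishing result (proposition \ref{key}) which makes varieties with good reduction invisible to these systems.

In subsection \ref{degeneration} we deduce a criterion for algebraic independence in terms of degenerations (theorem \ref{criterion}). We apply it to explicit pencils of Enriques and Godeaux surfaces in subsection \ref{examples}. In subsection \ref{symbols} we treat a single variety by working $p$-adically with coefficients $\F_p$. No assumption on the reduction is made there. One consequence is that a complex surface of Kodaira dimension at most zero is rational if and only if its class is algebraic over $\Z[\Le]$ (corollary \ref{kodaira}).

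Two ideas are borrowed from the theory of algebraic cycles. Degenerations have been used to restrict the mod $\ell$ classes of cycles on products, for instance by O.~Benoist and J.~C.~Ottem for the product of an Enriques surface and a curve \cite{BeO}. The use of mod $p$ symbols at a $p$-adic place to bound the coniveau is due to S.~Bloch and H.~Esnault \cite{BE}, who work with ordinary reduction and build on \cite{BK}.

\begin{defn}
Elements $x_i$ $(i\in I)$ of $K_0(\Var_k)$ are \emph{algebraically independent} if no non-zero polynomial with integer coefficients vanishes on them. They are \emph{algebraically independent over $\Z[\Le]$} if this remains true after $\Le$ is added to the family. A single element with the latter property is \emph{transcendental over $\Z[\Le]$}, and otherwise it is \emph{algebraic over $\Z[\Le]$}.
\end{defn}

\section{Some additive invariants}\label{invariants}

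\subsection{General construction}\label{general}

Fix an algebraic closure $\ok$ of $k$, a prime $\ell$ invertible in $k$, and an isomorphism $\mu_\ell(\ok)\simeq\F_\ell$. Let $\Pc$ be the class of smooth projective $\ok$-schemes. For a proper scheme $Z$ over an algebraically closed field we write $H^j(Z)=H^j_{\text{\'et}}(Z,\F_\ell)$. If $Z$ is integral of dimension $d$, then $\int_Z:H^*(Z)\to\F_\ell$ denotes the trace on $H^{2d}(Z)$, extended by zero. Exterior products are written $\boxtimes$.

For $X,Y\in\Pc$, an algebraic cycle $\Gamma$ on $X\times Y$ of any dimension induces a map $\Gamma_*:H^*(X)\to H^*(Y)$. If $\Gamma$ is an integral subscheme, then
\begin{equation}\label{action}
\int_Y\Gamma_*(a)\cdot c=\int_\Gamma (a\boxtimes c)|_\Gamma\qquad(a\in H^*(X),\ c\in H^*(Y)).
\end{equation}

\begin{defn}
A \emph{stable system} $F$ consists of a graded subspace $F(X)\subset H^*(X)$ for each $X\in\Pc$, such that $\Gamma_*F(X)\subset F(Y)$ for all cycles $\Gamma$ on $X\times Y$.
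\end{defn}

The full cohomology $H$ is a stable system, and so is any intersection of stable systems.

\begin{prop}\label{lambda}
For every stable system $F$ there is an additive map $\lambda_F:K_0(\Var_k)\to\Z[T,T^{-1}]$ such that
\[
\lambda_F\bigl(P(\Le)[X]\bigr)=P(T^2)\sum_j\dim\bigl(F(X_{\ok})\cap H^j(X_{\ok})\bigr)\,T^j
\]
for all smooth projective $X/k$ and all polynomials $P$ with integer coefficients.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the additive category of Chow motives over $\ok$ with coefficients in $\F_\ell$. There is an additive map $K_0(\Var_{\ok})\to K_0(\mathcal M)$ which sends the class of each $X\in\Pc$ to the class of its motive $h(X)$. In characteristic zero this is \cite[Theorem 4]{GS}, even with integral coefficients. In characteristic $p$ it holds with coefficients in $\Z[1/p]$: motives with compact support are geometric and satisfy localization \cite[chapter 5]{Ke}, and geometric motives and Chow motives have the same Grothendieck group \cite{Bon}.

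An object of $\mathcal M$ is a Tate twist of a pair $(X,e)$ with $e$ an idempotent correspondence. Send it to the graded space $e_*F(X)$, where tensoring with the Lefschetz motive raises degrees by two. Since $F$ is stable, this is an additive functor to finite dimensional graded vector spaces. Let $\lambda_F$ be the composite of base change to $\ok$, the map above, and the Poincar\'e polynomial of this functor. By the projective bundle formula, $\Le^m[X]=[\Pe^m\times X]-[\Pe^{m-1}\times X]$ goes to $h(X_{\ok})$ tensored with the $m$-th power of the Lefschetz motive. The formula follows.
\end{proof}

The first example is a mod $\ell$ version of the correspondence filtration of \cite{FM}. For $r\ge0$ let $N_r(X)$ be the span of all classes $\Gamma_*\gamma$, where $Y\in\Pc$, $\gamma\in H^j(Y)$ with $j\le r$, and $\Gamma\subset Y\times X$ is integral. Correspondences can be composed, so $N_r$ is a stable system. Clearly $N_r(X)=H^*(X)$ if $r\ge2\dim X$.

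\begin{cor}\label{niveau}
Let $X/k$ be smooth and projective, and assume that $[X]$ is algebraic over $\Z[\Le]$. Then there is an $r$ such that $N_r(X^n_{\ok})=H^*(X^n_{\ok})$ for all $n\ge0$.
\end{cor}

\begin{proof}
Let $\sum_{a=0}^dP_a(\Le)[X]^a=0$ with $P_d\ne0$. Applying $\lambda_H$ shows that $d\ge1$. By induction on $n$, the element $P_d(\Le)^n[X]^n$ is a $\Z[\Le]$-linear combination of $1,[X],\ldots,[X]^{d-1}$. For $r=2d\dim X$ the map $\lambda=\lambda_H-\lambda_{N_r}$ kills all such combinations. Hence $P_d(T^2)^n\lambda([X^n])=0$, and so $\lambda([X^n])=0$.
\end{proof}

\subsection{The Berkovich filtration}\label{berkovich}

Let $C$ be an algebraically closed extension of $\ok$ which is complete for a non-trivial non-archimedean absolute value. Its valuation ring is $C^\circ$ and its residue field is $\widetilde C$. In this subsection $\widetilde C$ may have characteristic $\ell$.

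For a separated scheme $Z$ of finite type over a complete non-archimedean field, let $|Z|$ be the topological space underlying its Berkovich analytification. It is locally compact and Hausdorff, and it is compact if $Z$ is proper \cite[\S3.4]{Be90}. The completed residue field at $\xi\in|Z|$ is denoted $\Hc(\xi)$. Let $\varepsilon$ be the morphism from the \'etale site of the analytification to $|Z|$, and put $K_Z=R\varepsilon_*\F_\ell$. For a locally compact space $A$ we write $\cd(A)\le d$ if $H^i_c(A,-)$ vanishes on all abelian sheaves for $i>d$. We use the following results of V.~Berkovich.

\begin{itemize}
\item[(B1)] The stalk of $R^q\varepsilon_*\F_\ell$ at $\xi$ is the Galois cohomology group $H^q(\Hc(\xi),\F_\ell)$ \cite[\S4.2]{Be93}.
\item[(B2)] If $Z$ is proper over $C$, then $H^j(|Z|,K_Z)=H^j(Z)$ \cite[\S7.1]{Be93}.
\item[(B3)] The topological dimension of $|Z|$ is at most $\dim Z$ \cite[\S1.2]{Be93}. Hence $\cd(A)\le\dim Z$ for every locally closed $A\subset|Z|$.
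\end{itemize}

For $Z$ proper over $C$ and $w\in\Z$ we put
\[
W_wH^j(Z)=\mathrm{im}\bigl(H^j(|Z|,\tau_{\le w}K_Z)\longrightarrow H^j(Z)\bigr).
\]
This is the Leray filtration of $\varepsilon$, renumbered.

\begin{lemma}\label{W}
\begin{itemize}
\item[i)] $W_jH^j(Z)=H^j(Z)$.
\item[ii)] Pull-back preserves $W_w$, and $W_w\cdot W_{w'}\subset W_{w+w'}$.
\item[iii)] If $A\subset|Z|$ is closed and $\cd(A)<j-w$, then every element of $W_wH^j(Z)$ vanishes on an open neighbourhood of $A$.
\item[iv)] If $\dim Z=d$ and $w<d$, then $W_wH^{2d}(Z)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part i) holds because $H^j(|Z|,\tau_{>j}K_Z)=0$. For ii), a morphism $f:Z'\to Z$ gives a map $f^{-1}K_Z\to K_{Z'}$, and the cup product comes from a map $K_Z\otimes K_Z\to K_Z$. Both are compatible with truncation. In iii) we have $H^j(A,\tau_{\le w}K_Z)=0$, so the class vanishes in $H^j(A,K_Z)$. As $A$ is compact, this group is the direct limit of the groups $H^j(O,K_Z)$ over the open neighbourhoods $O$ of $A$. Part iv) follows from iii) and (B3) with $A=|Z|$.
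\end{proof}

\subsection{Good reduction}\label{good}

We now assume that $|\ell|=1$ in $C$. A proper $C$-scheme has \emph{good reduction} if it is the generic fibre of a smooth proper $C^\circ$-scheme. The next result extends lemma \ref{W}, iv). It says that a class of degree $m$ coming from a variety with good reduction behaves in top degree products as if it lay in $W_{m/2}$, although in general it does not.

\begin{prop}\label{key}
Let $Z/C$ be proper and integral of dimension $d$, and let $g:Z\to Y$ be a morphism to a scheme with good reduction. Let $b\in W_wH^j(Z)$ and $\eta\in H^m(Y)$, where $j+m=2d$ and $2w<j$. Then $b\cdot g^*\eta=0$.
\end{prop}

Let $\Yc$ be a smooth proper model of $Y$, with special fibre $Y_0$. We need two more facts.

\begin{itemize}
\item[(B4)] Under the reduction map $|Y|\to Y_0$, the preimage of a closed subset is open \cite[\S2.4]{Be90}.
\item[(B5)] For a formal scheme $\mathfrak V$ of finite presentation over $C^\circ$, with special fibre $\mathfrak V_s$ and analytic generic fibre $\mathfrak V_\eta$, there is a map $H^m_{\text{\'et}}(\mathfrak V_s,\F_\ell)\to H^m_{\text{\'et}}(\mathfrak V_\eta,\F_\ell)$, functorial in $\mathfrak V$. It is bijective when $\mathfrak V$ is the formal completion of $\Yc$ \cite[\S\S3--5]{Be94}.
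\end{itemize}

\begin{proof}[Proof of proposition \ref{key}]
We will cover $|Z|$ by two open sets, with $b$ vanishing on one and $g^*\eta$ on the other. This forces the product to vanish.

Let $\red:|Z|\to Y_0$ be the composite of $g$ and the reduction map. For $s\ge0$ let $A_s\subset|Z|$ be the set of points $\xi$ such that the closure of $\red(\xi)$ has dimension at least $s$. Its complement is the directed union of the sets $\red^{-1}(B)$, for $B\subset Y_0$ closed of dimension less than $s$. So $A_s$ is closed by (B4).

\smallskip
\emph{Claim: $\cd(A_s)\le d-s$.} Let $y\in Y_0$ be a point whose closure has dimension $s$. The set $\red^{-1}(y)=A_s\cap\red^{-1}(\overline{\{y\}})$ is open in $A_s$, and $A_s\setminus A_{s+1}$ is the disjoint union of these open sets. Choose an affine open neighbourhood $\mathcal V\subset\Yc$ of $y$, and functions $u_1,\ldots,u_s$ on $\mathcal V$ whose values at $y$ are algebraically independent over $\widetilde C$. They define a morphism $u:g^{-1}(\mathcal V_C)\to\A^s_C$ which sends all of $\red^{-1}(y)$ to the Gauss point $\zeta$ of the unit polydisc. The analytic fibre of $u$ over $\zeta$ is the analytification of the scheme-theoretic fibre over $\Spec\,\Hc(\zeta)$. Since $\zeta$ lies over the generic point of $\A^s_C$, this scheme is empty or of dimension $d-s$. By (B3) we get $\cd(\red^{-1}(y))\le d-s$, and hence $\cd(A_s\setminus A_{s+1})\le d-s$. The claim follows by descending induction on $s$, using the long exact sequence for cohomology with compact support.
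\smallskip

Put $e=\lceil m/2\rceil$. Then $\cd(A_e)\le d-m/2=j/2<j-w$. By lemma \ref{W}, iii), the class $b$ vanishes on an open set $O\supset A_e$. The complement $Q=|Z|\setminus O$ is compact, so it lies in $\red^{-1}(B)$ for one closed subset $B\subset Y_0$ of dimension at most $e-1$. If $B$ is empty we are done. Otherwise $2\dim B<m$, and so $H^m(B)=0$.

Choose a finitely generated ideal $I\subset\Oh_{\Yc}$ which cuts out $B$ in $Y_0$. Let $|I|$ be the continuous function on $|Y|$ given by the maximum of the absolute values of local generators. It is less than $1$ on the compact set $g(Q)$. Hence there is $\pi\in C$ with $0<|\pi|<1$ such that $|I|<|\pi|$ on $g(Q)$. Blow up the ideal $(I,\pi)$ of $\Yc$, and let $\mathfrak V$ be the formal completion of the open part where $\pi$ generates this ideal. Then $\mathfrak V_\eta$ is the domain $\{|I|\le|\pi|\}$, and $\mathfrak V_s$ maps into $B$. By (B5), the class $\eta$ comes from $H^m(Y_0)$, and its restriction to $\mathfrak V_\eta$ factors through $H^m(B)=0$. Therefore $g^*\eta$ vanishes on the open set $g^{-1}\{|I|<|\pi|\}$, which contains $Q$.
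\end{proof}

Now let an absolute value on $\ok$ be given which is non-trivial and non-archimedean and satisfies $|\ell|=1$. Let $C$ be the completion. For $X\in\Pc$ we have $H^*(X)=H^*(X_C)$ by proper base change, so $W$ is defined on $H^*(X)$. We say that $X$ has good reduction if $X_C$ has.

For $r\in\Z$ let $F^r(X)\subset H^*(X)$ be the span of all classes
\[
\Gamma_*(b\boxtimes\eta),\qquad b\in W_wH^j(V),\quad j-2w\ge r,\quad\eta\in H^m(Y).
\]
Here $V,Y\in\Pc$, the scheme $Y$ has good reduction, and $\Gamma\subset V\times Y\times X$ is integral. The $F^r$ form a decreasing sequence of stable systems.

\begin{prop}\label{F}
Let $X,X',Y\in\Pc$ and $r,r'\in\Z$.
\begin{itemize}
\item[i)] $F^r(X)=H^*(X)$ for $r\le-2\dim X$, and $F^r(X)=0$ for $r>2\dim X$.
\item[ii)] $F^r(X)\boxtimes F^{r'}(X')\subset F^{r+r'}(X\times X')$.
\item[iii)] If $Y$ has good reduction, then $F^r(X\times Y)=F^r(X)\otimes H^*(Y)$.
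\end{itemize}
\end{prop}

\begin{proof}
The first half of i) follows from lemma \ref{W}, i). For the second half, let $\Gamma_*(b\boxtimes\eta)$ be a generator of $F^r(X)$, and let $c\in H^i(X)$ with $i\le2\dim X<r$. On $\Gamma$, the product of the pull-backs of $b$ and $c$ lies in $W_{w+i}H^{j+i}(\Gamma_C)$, and
\[
(j+i)-2(w+i)\ge r-i>0.
\]
By (\ref{action}) and proposition \ref{key}, the generator pairs to zero with $c$. So it vanishes by Poincar\'e duality.

Part ii) follows from lemma \ref{W}, ii) by taking products of correspondences, since a product of schemes with good reduction has good reduction.

In iii) we have $F^0(Y)=H^*(Y)$: take for $V$ a point and $b=1$. So ii) gives the inclusion $\supset$. Conversely, let $z\in F^r(X\times Y)$ and $\eta\in H^*(Y)$. Then $z\boxtimes\eta\in F^r(X\times Y\times Y)$. Restriction to the diagonal of $Y\times Y$ and push-forward to $X$ are induced by correspondences. Hence the contraction of $z$ against $\eta$ lies in $F^r(X)$. As $\eta$ is arbitrary, the K\"unneth formula and Poincar\'e duality for $Y$ give $z\in F^r(X)\otimes H^*(Y)$.
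\end{proof}

\section{Algebraic independence}

\subsection{Degenerating varieties}\label{degeneration}

\begin{theorem}\label{criterion}
Let $k$ be a field and $\ell$ a prime invertible in $k$. Let $X_1,\ldots,X_n$ be smooth and projective over $k$, and let $|\cdot|_1,\ldots,|\cdot|_n$ be non-trivial non-archimedean absolute values on $\ok$ with $|\ell|_i=1$. Assume that the following holds for each $i$, with respect to $|\cdot|_i$.
\begin{itemize}
\item[1)] $W_wH^j(X_{i,\ok})\ne0$ for some $j$ and $w$ with $2w<j$.
\item[2)] $X_{1,\ok},\ldots,X_{i-1,\ok}$ have good reduction.
\end{itemize}
Then $[X_1],\ldots,[X_n]$ are algebraically independent over $\Z[\Le]$.
\end{theorem}

Condition 1) can be checked on a covering, and the covering need not be visible in rational cohomology.

\begin{cor}\label{covers}
In theorem \ref{criterion} one may replace condition 1) by the following.
\begin{itemize}
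\item[1')] $X_{i,\ok}$ has a connected \'etale Galois covering of degree $\ell$ whose group acts freely on the Berkovich space of the covering.
\end{itemize}
\end{cor}

\begin{proof}
The covering defines a non-zero class in $H^1$. Every point $\xi$ has $\ell$ preimages, so the covering splits over $\Hc(\xi)$. By (B1) the class has image zero in $H^0(R^1\varepsilon_*\F_\ell)$. Hence it lies in $W_0H^1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{criterion}]
We may assume that $k=\ok$. Let $F_i^\bullet$ be the filtration of subsection \ref{good} attached to $|\cdot|_i$. For $r\in\Z^n$ and $a\in\N_0^n$ put
\[
F^r=F_1^{r_1}\cap\ldots\cap F_n^{r_n},\qquad X^a=X_1^{a_1}\times\ldots\times X_n^{a_n}.
\]
We order tuples of integers by comparing the last coordinate in which they differ.

There is a largest $r$ with $F^r(X^a)\ne0$, and we call it $\rho(a)$. Indeed, by proposition \ref{F}, i) we can first choose $r_n$ maximal with $F_n^{r_n}(X^a)\ne0$, then $r_{n-1}$ maximal such that $F_{n-1}^{r_{n-1}}(X^a)$ meets this space non-trivially, and so on. This also shows that the tail $(\rho_i(a),\ldots,\rho_n(a))$ is the largest tuple $(r_i,\ldots,r_n)$ such that
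\begin{equation}\label{tail}
F_i^{r_i}(X^a)\cap\ldots\cap F_n^{r_n}(X^a)\ne0.
\end{equation}

\emph{Claim: if $a<b$, then $\rho(a)<\rho(b)$.} Let $i$ be the last index with $a_i\ne b_i$, so that $c=b_i-a_i>0$. It suffices to compare the tails starting at $i$. The varieties $X_1,\ldots,X_{i-1}$ have good reduction for $|\cdot|_i,\ldots,|\cdot|_n$. By proposition \ref{F}, iii), condition (\ref{tail}) does not change when these factors are deleted. So we may assume that $X^b=X^a\times X_i^c$.

Let $z\ne0$ lie in the intersection (\ref{tail}) for $r=\rho(a)$. By condition 1) there is a non-zero class $\alpha\in F_i^1(X_i)$. The class $z\boxtimes\alpha^{\boxtimes c}$ is non-zero by the K\"unneth formula. It lies in $F_i^{r_i+c}(X^b)$ by proposition \ref{F}, ii). For $j>i$ it lies in $F_j^{r_j}(X^b)$ by proposition \ref{F}, iii), because $X_i$ has good reduction for $|\cdot|_j$. This proves the claim.
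\smallskip

Now suppose that $\sum_aP_a(\Le)[X^a]=0$ is a non-trivial relation. Let $b$ be the largest exponent with $P_b\ne0$, and put $F=F^{\rho(b)}$. By the claim, $F(X^a)=0$ for all $a<b$. Proposition \ref{lambda} gives
\[
0=P_b(T^2)\,\lambda_F([X^b])\quad\text{in }\Z[T,T^{-1}].
\]
Both factors are non-zero, a contradiction.
\end{proof}

\subsection{Enriques and Godeaux surfaces}\label{examples}

\begin{theorem}\label{surfaces}
Let $k$ be a field which is not algebraic over a finite field. Then there is a family $(S_t)_{t\in I}$ of smooth, projective and geometrically connected surfaces over $k$ with the following properties.
\begin{itemize}
\item[i)] The set $I$ has the same cardinality as $k$.
\item[ii)] The rational \'etale cohomology of each $S_{t,\ok}$ is spanned by algebraic cycles.
\item[iii)] The classes $[S_t]$ are algebraically independent over $\Z[\Le]$.
\end{itemize}
One can take Enriques surfaces if $\mathrm{char}\,k\ne2$, and Godeaux surfaces if $\mathrm{char}\,k\ne5$.
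\end{theorem}

\begin{rem}
The ring $K_0(\Var_k)$ has the cardinality of $k$, so no larger family exists. All complex Enriques surfaces are deformation equivalent, and they have the rational Chow motive of a rational surface with Picard number ten \cite{BKL}. Thus for $k=\C$ the independent elements $[S_t]-1-10\Le-\Le^2$ all lie in the kernel of the map to the Grothendieck ring of rational Chow motives.
\end{rem}

\begin{cor}
Let $k$ be as in theorem \ref{surfaces}.
\begin{itemize}
\item[i)] There is a motivic measure with values in a field of characteristic zero for which the values of $\Le$ and of the $[S_t]$ are algebraically independent over $\Q$.
\item[ii)] Theorem \ref{surfaces} also holds with rational fivefolds in place of surfaces.
\end{itemize}
\end{cor}

\begin{proof}
For i), invert in $K_0(\Var_k)$ all non-zero elements of the polynomial ring $\Z[\Le,[S_t]:t\in I]$. The result is not the zero ring, and we divide it by a maximal ideal. For ii), embed $S_t$ in $\Pe^5$, which is possible because $k$ is infinite. The blow-up of $\Pe^5$ along $S_t$ has class $[\Pe^5]+(\Le+\Le^2)[S_t]$, and its rational cohomology is again spanned by algebraic cycles.
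\end{proof}

The surfaces of theorem \ref{surfaces} will be members of one of two explicit pencils. In each case $S_t$ is the quotient of a complete intersection $\widetilde S_t$ by an automorphism $\sigma$ of order $\ell$.

\medskip
\emph{The Enriques pencil $(\ell=2)$.} Let $\widetilde S_t\subset\Pe^5$ be given by
\[
y_0^2=x_0^2+t(x_1^2+x_2^2),\quad y_1^2=x_1^2+t(x_0^2+x_2^2),\quad y_2^2=x_2^2+t(x_0^2+x_1^2),
\]
and let $\sigma(x,y)=(x,-y)$. Put $\Delta(t)=2t(1-t^2)(1+2t)$. Over a field in which $\Delta(t)\ne0$, all maximal minors of the $3\times6$ coefficient matrix of these diagonal quadrics are non-zero. Every point of $\widetilde S_t$ then has at least four non-zero coordinates. It follows that $\widetilde S_t$ is a smooth K3 surface and that $\sigma$ has no fixed points.

\medskip
\emph{The Godeaux pencil $(\ell=5)$.} Let $\widetilde S_t\subset\Pe^4$ be given by
\[
x_0+\ldots+x_4=0,\qquad x_0x_1x_2x_3x_4+t\,G=0,\qquad\text{where }G=\sum_{j=1}^4\Bigl(\sum_{i=0}^4\omega^{ij}x_i\Bigr)^5
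\]
and $\omega$ is a primitive fifth root of unity. Let $\sigma$ permute the coordinates cyclically. The form $G$ has integer coefficients and is invariant under $\sigma$. In any characteristic other than $5$, the member $G=0$ of the pencil is a Fermat quintic. It is smooth and $\sigma$ acts freely on it, so the same holds for the generic member. The locus in $\Spec\,\Z[1/5][t]$ where one of these two properties fails is closed. Given $k$ of characteristic different from $5$, we can therefore choose $\Delta\in5\Z[t]$ which vanishes on this locus and is non-zero in $k[t]$.

\begin{lemma}\label{pencils}
Consider either pencil. Let $t\in k$ satisfy $\Delta(t)\ne0$, and let $|\cdot|$ be a non-trivial non-archimedean absolute value on $\ok$ with $|\ell|=1$.
\begin{itemize}
\item[i)] If $|t|\le1$ and $|\Delta(t)|=1$, then $S_{t,\ok}$ has good reduction.
\item[ii)] If $|t|<1$, then $\sigma$ has no fixed point on the Berkovich space of $\widetilde S_t$ over the completion of $\ok$.
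\end{itemize}
\end{lemma}

\begin{proof}
In i) the equations define a smooth projective scheme over the valuation ring on which $\sigma$ acts freely. The quotient is the required model.

For ii), let $\xi$ be a point of the Berkovich space. In the Enriques case choose $i$ with $|x_i|$ maximal at $\xi$, and put $z=y_i/x_i$. Then $|z^2-1|<1$ at $\xi$. As $|2|=1$, exactly one of $|z-1|$ and $|z+1|$ is less than $1$ there. Since $\sigma^*z=-z$, we have $\sigma\xi\ne\xi$. In the Godeaux case, scale the coordinates so that $\max|x_i|=1$ at $\xi$. Then $|x_0\cdots x_4|\le|t|<1$. So $\{i:|x_i|<1\}$ is a non-empty proper subset of $\Z/5$, and such a subset is not invariant under translation.
\end{proof}

\begin{proof}[Proof of theorem \ref{surfaces}]
Choose a pencil for which $\ell$ is invertible in $k$. In characteristic zero its smooth members have $p_g=q=0$, so ii) follows from the Lefschetz theorem on divisor classes. In positive characteristic, lift $t$ to the Witt vectors of $\ok$. This lifts $S_t$, and ii) follows by specialization of divisors.

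Suppose first that $k$ is countable. It contains a ring $R$ equal to $\Z$ or to a polynomial ring $\F_p[s]$. Choose inductively prime elements $t_1,t_2,\ldots$ of $R$ such that $\Delta(t_i)\ne0$ and $t_i$ does not divide $\ell\prod_{j<i}t_j\Delta(t_j)$. Let $|\cdot|_i$ be any extension to $\ok$ of the $t_i$-adic absolute value. By lemma \ref{pencils}, corollary \ref{covers} applies to $S_{t_1},\ldots,S_{t_n}$ for every $n$.

If $k$ is uncountable, let $I$ be a transcendence basis of $k$ over its prime field $k_0$. It has the cardinality of $k$. Given distinct $t_1,\ldots,t_n\in I$, let $|\cdot|_i$ be an extension to $\ok$ of the $t_i$-adic absolute value of $k_0(t_1,\ldots,t_n)$. Again lemma \ref{pencils} and corollary \ref{covers} apply.
\end{proof}

Over $\Q$, for example, one may take the Enriques surfaces $S_{p_i}$ for any sequence of odd primes with $p_{i+1}>2p_i+1$.

\subsection{Using $p$-adic symbols}\label{symbols}

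Theorem \ref{criterion} needs a place of bad reduction. For a single variety in characteristic zero we can do without one, by taking the residue characteristic equal to the characteristic of the coefficients.

\begin{theorem}\label{torsion}
Let $k$ be a field of characteristic zero, and let $X/k$ be smooth, projective and geometrically connected. Assume that $H^2_{\text{\rm\'et}}(X_{\ok},\Z_p)$ has a direct summand $\Z/p$ for some prime $p$. Then $[X]$ is transcendental over $\Z[\Le]$. Equivalently, $[\Pe^1]$ and $[X]$ are algebraically independent.
\end{theorem}

For $k=\C$ the assumption means that $H_1(X(\C),\Z)$ has a direct summand of prime order. It holds for all Enriques surfaces and for all free quotients of quintic surfaces by $\Z/5$.

\begin{cor}\label{kodaira}
A smooth projective complex surface $S$ of Kodaira dimension at most zero is rational if and only if $[S]$ is algebraic over $\Z[\Le]$.
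\end{cor}

\begin{proof}
The class of a rational surface lies in $\Z[\Le]$. Conversely, let $[S]$ be algebraic over $\Z[\Le]$. Then the Hodge--Deligne polynomial $E(u,v)$ of $S$ is algebraic over $\Z[uv]$. So there are only finitely many polynomials $E(cu,v/c)$ with $c\in\C^*$, which forces $E\in\Z[uv]$. Hence $p_g=q=0$, and $S$ is rational or birational to an Enriques surface. In the second case the torsion subgroup of $H^2(S,\Z)$ is $\Z/2$, which theorem \ref{torsion} excludes.
\end{proof}

We prepare the proof of theorem \ref{torsion}. Extend the $p$-adic absolute value from $\Q$ to $k$. Embed $k$ isometrically in a field $C$ which is algebraically closed, spherically complete, and has $|C^*|=\R_{>0}$. A relation over $k$ remains a relation over $C$, so we may assume that $k=C$. We use subsections \ref{general} and \ref{berkovich} with $\ell=p$.

By the Kummer sequence, the torsion of $H^2_{\text{\'et}}(X,\Z_p)$ is the $p$-primary torsion of the N\'eron--Severi group. Since $\mathrm{Pic}^0(X)$ is divisible, a generator of the given summand is the class of a line bundle $\Lc$ with a trivialization $\Lc^{\otimes p}\simeq\Oh_X$. This generator is not divisible by $p$, so
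\[
y=c_1(\Lc)\in H^2(X)
\]
is non-zero. The trivialization defines a $\mu_p$-torsor and hence a class $x\in H^1(X)$. If $e$ is a basis of the fibre of $\Lc$ at $\xi\in|X|$, then $e^p\in\Hc(\xi)^*$, and the restriction of $x$ to $\Hc(\xi)$ is the Kummer class of $e^p$ up to sign. Consider the condition
\begin{itemize}
\item[$(*)$] at every $\xi\in|X|$ there is a basis $e$ with $|e^p-1|<1$.
\end{itemize}
If it holds, we will contradict corollary \ref{niveau} with the powers of $y$. If it fails, we will use the powers of $x$. The first case rests on a computation with Milnor symbols, compare \cite[\S4]{BK}.

\begin{lemma}\label{steinberg}
Let $E$ be a complete valued extension of $\Q_p$. Let $a_1,\ldots,a_s\in E$ satisfy $|a_i|<1$ and $|a_1\cdots a_s|<|p|^2$. Then $\{1-a_1,\ldots,1-a_s\}=0$ in $K^M_s(E)/p$.
\end{lemma}

\begin{proof}
We may assume that all $a_i$ are non-zero. For non-zero $a,b$ of absolute value less than $1$, put $z=(1-ab)/(1-a)$, so that $1-z=-a(1-b)/(1-a)$. The relations $\{z,1-z\}=0$, $\{1-a,a\}=0$ and $\{1-a,-(1-a)\}=0$ give
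\[
\{1-ab,1-z\}=\{1-a,1-z\}=\{1-a,1-b\}.
\]
Applying this repeatedly, we write the given symbol, up to sign, as a symbol with first entry $1-a_1\cdots a_s$. This entry is a $p$-th power by Hensel's lemma.
\end{proof}

\begin{lemma}\label{casea}
If $(*)$ holds, then $y^{\boxtimes s}\in W_{s-1}H^{2s}(X^s)$ for some $s\ge1$.
\end{lemma}

\begin{proof}
The image of the local ring at $\xi$ is dense in $\Hc(\xi)$. So the basis in $(*)$ can be taken to be the value of an analytic section near $\xi$. By compactness there are a real number $\theta<1$ with $\theta^p>|p|$, a finite open covering of $|X|$, and trivializing sections $e_i$ on its members such that $|e_i^p-1|<\theta^p$ everywhere. A transition function $g=e_i/e_j$ satisfies $|g|=1$ and $|g^p-1|<\theta^p$. Hence
\[
|g-1|^p\le\max(|g^p-1|,|p|)<\theta^p.
\]
On any $|Z|$, let $\Uc\subset\Oh^*$ be the sheaf of analytic units $g$ with $|g-1|<\theta$ at all points. We have shown that the class of $\Lc$ comes from $H^1(|X|,\Uc)$.

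Choose $s$ with $\theta^s<|p|^2$, and put $Z=X^s$. The Kummer sequence gives a morphism $\Uc\to\Oh^*\to K_Z[1]$ in the derived category of abelian sheaves on $|Z|$. It induces the first Chern class on $H^1$ and the Kummer map on stalks. Taking products gives a morphism
\[
\phi:\Uc\otimes^L\cdots\otimes^L\Uc\longrightarrow K_Z[s]\qquad(s\text{ factors}),
\]
and $y^{\boxtimes s}$ lies in the image of $H^s(|Z|,\phi)$. The source of $\phi$ is concentrated in degrees at most $0$. By (B1), the map on stalks in degree $0$ sends $g_1\otimes\cdots\otimes g_s$ to the Galois symbol of $\{g_1,\ldots,g_s\}$, up to sign. This is zero by lemma \ref{steinberg}. So $\phi$ factors through $(\tau_{\le s-1}K_Z)[s]$.
\end{proof}

\begin{lemma}\label{caseb}
If $(*)$ fails, then for every $n\ge1$ the class $x^{\boxtimes n}$ is non-zero on every dense open subset of $X^n$.
\end{lemma}

\begin{proof}
Let $(*)$ fail at $\xi$, and put $E=\Hc(\xi)$. We denote residue fields and residues by a tilde. Scale a basis $e$ by a constant so that $u=e^p$ has absolute value $1$. Then $\tilde u$ is not a $p$-th power in $\widetilde E$, for otherwise we could rescale $e$ to satisfy $(*)$. Hence $d\tilde u\ne0$ in $\Omega^1_{\widetilde E}$.

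Because $C$ is spherically complete and $|C^*|=\R_{>0}$, every finite dimensional $C$-subspace of $E$ has an orthonormal basis. Products of such bases are orthonormal for the tensor norm on $E^{\otimes n}=E\otimes_C\cdots\otimes_CE$. So the reduction of $E^{\otimes n}$ is the $n$-th tensor power of $\widetilde E$ over $\widetilde C$. This is a domain since $\widetilde C$ is algebraically closed. It follows that the tensor norm is multiplicative. It extends to an absolute value on the fraction field $M$ of $E^{\otimes n}$, and $\widetilde M$ is the fraction field of $\widetilde E^{\otimes n}$. Let $u_1,\ldots,u_n\in M$ be the $n$ copies of $u$. The space $\Omega^1_{\widetilde M}$ is the direct sum of $n$ copies of $\Omega^1_{\widetilde E}$, each extended to $\widetilde M$. Therefore
\begin{equation}\label{wedge}
d\log\tilde u_1\wedge\ldots\wedge d\log\tilde u_n\ne0.
\end{equation}

For $z\in M^*$ choose $c\in C$ with $|c|=|z|$, and let $\delta(z)\in\Omega^1_{\widetilde M}$ be the logarithmic differential of the residue of $z/c$. This does not depend on $c$, and $\delta$ is a homomorphism. We have $\delta(z)\wedge\delta(1-z)=0$ for $z\ne0,1$. Indeed, one factor vanishes if $|z|<1$ or $|1-z|<1$, the factors agree if $|z|>1$, and both are multiples of $d\tilde z$ in the remaining case. So $\delta$ induces a map $K^M_n(M)/p\to\Omega^n_{\widetilde M}$. By (\ref{wedge}), the symbol $\{u_1,\ldots,u_n\}$ is non-zero modulo $p$.

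The norm residue map $K^M_n(M)/p\to H^n(M,\F_p)$ is an isomorphism by the theorem of Rost and Voevodsky \cite{Vo}. The $n$ embeddings $E\to M$ define an $M$-valued point of $X^n$, and $x^{\boxtimes n}$ restricts there to the image of $\pm\{u_1,\ldots,u_n\}$. So this restriction is non-zero. On the other hand, a class on a smooth variety which vanishes on a dense open subset vanishes locally for the Zariski topology \cite{BO}, and hence at every field-valued point.
\end{proof}

\begin{proof}[Proof of theorem \ref{torsion}]
Suppose that $[X]$ is algebraic over $\Z[\Le]$. By corollary \ref{niveau} there is an $r$ such that, for all $n$, the space $H^*(X^n)$ is spanned by classes $\Gamma_*\gamma$ with $\Gamma\subset Y\times X^n$ integral, $\gamma\in H^j(Y)$ and $j\le r$.

Assume that $(*)$ holds. Take $s$ as in lemma \ref{casea} and $m>r$, and put $n=sm$. The class $y^{\boxtimes n}$ is non-zero, and it lies in $W_{n-m}H^{2n}(X^n)$ by lemma \ref{W}, ii). By Poincar\'e duality and (\ref{action}), there are $\Gamma$ and $\gamma$ as above with
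\[
\int_\Gamma\bigl(\gamma\boxtimes y^{\boxtimes n}\bigr)|_\Gamma\ne0.
\]
In particular $\dim\Gamma=n+j/2$. The integrand lies in $W_{n-m+j}$, and $n-m+j<n\le\dim\Gamma$. This contradicts lemma \ref{W}, iv).

Assume that $(*)$ fails, and take $n>r$. If $\Gamma_*\gamma$ has degree $n$, then $\dim\Gamma=\dim X^n-(n-j)/2<\dim X^n$. So $\Gamma_*\gamma$ vanishes on a dense open subset, namely the complement of the image of $\Gamma$. The class $x^{\boxtimes n}$ is a finite sum of such classes. This contradicts lemma \ref{caseb}.
\end{proof}

\begin{rem}
Two cases remain open. The first is that of other kinds of torsion in characteristic zero. Our proof uses that the line bundle behind $x$ has non-zero Chern class modulo $p$. So it does not apply to a surface with $H_1=\Z/4$, nor to torsion which occurs only in higher degrees. The second is that of fields algebraic over $\F_p$, which carry no non-trivial absolute value. In particular, we cannot prove without resolution of singularities that $\Pe^1$ and a supersingular elliptic curve have algebraically independent classes.
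\end{rem}

\begin{thebibliography}{99}

\bibitem{ASS} T.~Annala, M.~Satriano and E.~Sundbo, \emph{Grothendieck ring of varieties and at-the-characteristic numerical invariants}, arXiv:2610.02690.

\bibitem{BeO} O.~Benoist and J.~C.~Ottem, \emph{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero}, Comment. Math. Helv. \textbf{95} (2020).

\bibitem{Be90} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. \textbf{33}, Amer. Math. Soc., 1990.

\bibitem{Be93} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993).

\bibitem{Be94} V.~Berkovich, \emph{Vanishing cycles for formal schemes}, Invent. Math. \textbf{115} (1994).

\bibitem{BE} S.~Bloch and H.~Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. \textbf{304} (1996).

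\bibitem{BKL} S.~Bloch, A.~Kas and D.~Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. \textbf{33} (1976).

\bibitem{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986).

\bibitem{BO} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974).

\bibitem{Bon} M.~Bondarko, \emph{$\Z[1/p]$-motivic resolution of singularities}, Compositio Math. \textbf{147} (2011).

\bibitem{Bor} L.~Borisov, \emph{The class of the affine line is a zero divisor in the Grothendieck ring}, J. Algebraic Geom. \textbf{27} (2018).

\bibitem{Ek} T.~Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem{FM} E.~Friedlander and B.~Mazur, \emph{Filtrations on the homology of algebraic varieties}, Mem. Amer. Math. Soc. \textbf{110} (1994), no.~529.

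\bibitem{GS} H.~Gillet and C.~Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. \textbf{478} (1996).

\bibitem{Ke} S.~Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque \textbf{391} (2017).

\bibitem{KS} J.~Kraj\'\i\v{c}ek and T.~Scanlon, \emph{Combinatorics with definable sets: Euler characteristics and Grothendieck rings}, Bull. Symbolic Logic \textbf{6} (2000).

\bibitem{LL} M.~Larsen and V.~Lunts, \emph{Motivic measures and stable birational geometry}, Mosc. Math. J. \textbf{3} (2003).

\bibitem{LS} Q.~Liu and J.~Sebag, \emph{The Grothendieck ring of varieties and piecewise isomorphisms}, Math. Z. \textbf{265} (2010).

\bibitem{Na} N.~Naumann, \emph{Algebraic independence in the Grothendieck ring of varieties}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{Vo} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. (2) \textbf{174} (2011).

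\end{thebibliography}

\end{document}
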